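\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage[parfill]{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mult}{\mathrm{mult}}

\title[A short proof of the Xie--Yu bound]{A short proof of the Xie--Yu bound for real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xie and Yu bounded the first homology of a rank-one local system on the complement of a complexified real line arrangement in terms of the number of resonant points on a single line. We give a short proof of their theorem, over any field, by evaluating a cocycle on the meridians of the edges of the real figure and looking at the leftmost endpoint of an edge with nonzero value. The method also recovers the bound for arrangements with a sharp pair.
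\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

How much of the topology of an arrangement complement can be read from the intersection lattice? The cohomology ring can, by Orlik and Solomon \cite{OS}, and the fundamental group cannot, by Rybnikov \cite{Ryb}. For the homology of rank-one local systems, which includes the monodromy eigenspaces of the Milnor fiber, only partial answers are known.

To be precise, let $\calA$ be a finite set of lines in $\CC\PP^2$ with complement $M(\calA)$. We write $L_2(\calA)$ for the set of intersection points, which we call \textbf{vertices}, and $\mult(p)$ for the number of lines through a vertex $p$. A rank-one local system $\LL$ on $M(\calA)$ over a field $\KK$ is determined by its monodromies $m(l)\in\KK^\times$ around the lines $l\in\calA$. Put $h_1(M(\calA),\LL)=\dim_\KK H_1(M(\calA),\LL)$.

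\begin{ques}
What do the incidences of $\calA$ and the map $m$ tell us about $h_1(M(\calA),\LL)$?
\end{ques}

Suppose that $\calA$ is complexified real, that is, its lines have real equations. Then $h_1$ can be computed from the real figure, either by Fox calculus on Randell's presentation of the fundamental group \cite{Ran}, as in Cohen and Suciu \cite{CS}, or by Yoshinaga's resonant bands \cite{Yos13,Yos14}. Purely combinatorial estimates involve the \textbf{resonant} points, which are the vertices $p$ with $\mult(p)\geq3$ and $\prod_{l\ni p}m(l)=1$. If $R_0$ is the set of resonant points on a line $l_0\in\calA$, then Cohen, Dimca and Orlik \cite[Theorem 13]{CDO} showed that $h_1\leq\sum_{p\in R_0}(\mult(p)-2)$ for $\KK=\CC$ and constant $m\neq1$, whether or not $\calA$ is real. For real arrangements, Xie and Yu removed the dependence on the multiplicities.

\begin{thm}[{\cite[Theorem 1.3]{XY}}]\label{thm: main}
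Suppose that $\calA$ is a complexified real line arrangement in $\CC\PP^2$ with $\#L_2(\calA)>1$, and that $\LL$ is a rank-one local system on $M(\calA)$, over an arbitrary field $\KK$, with $m(l)\neq1$ for all $l\in\calA$. For any $l_0\in\calA$, the set $R_0$ of resonant points on $l_0$ satisfies
\[
h_1(M(\calA),\LL)\leq\max(0,\#R_0-1).
\]
\end{thm}

For $\KK=\CC$, the case $\#R_0\leq1$ goes back to Yoshinaga \cite{Yos13,Yos14}. That case was extended to complex arrangements by Bailet, Dimca and Yoshinaga \cite{BDY} under an extra hypothesis, which Xie \cite{Xie} removed.

The only earlier proof of the full theorem that we know is the original one. It passes to Borel--Moore homology on a blow-up, presents $H_1$ by angles and bounded chambers, computes the coefficients of this presentation, sums the relations over triangles in a case analysis, and ends with a rank estimate. In this paper we give a proof that needs none of these steps. It uses only the description of $H^1$ by cocycles, Zariski's theorem on a transversal line, and the rotation of a small polydisc about a vertex. The outcome is that a suitably normalized cocycle is determined by one value at each point of $R_0$ except the highest.

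\begin{rmk}
Several ingredients are borrowed. Sweeping the real figure away from $l_0$, and the observation about the steepest line that ends our proof, come from \cite[Lemmas 4.1 and 4.2]{XY}. The relations in Lemma \ref{lem: local} underlie Randell's presentation \cite{Ran}, and evaluating cocycles on them is a form of the Fox calculus used in \cite{CS}. Lemma \ref{lem: cocycle} parallels the familiar local description of cocycles in the Aomoto complex, see \cite[Lemma 3.1]{PS}. Both lemmas are proved below. The simplification comes from recording only whether a cocycle vanishes on each edge, so that no presentation of $H_1$ has to be computed.
\end{rmk}

Two lines of $\calA$ form a \textbf{sharp pair} if some component of their complement in $\RR\PP^2$ is free of vertices. As a second use of the method, we reprove the following result of Yoshinaga \cite[Theorem 3.21]{Yos13}, in the generality given to it in \cite[Theorem 1.5]{XY}. For recent progress on the Milnor fibers of such arrangements, see \cite{XYZ}.

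\begin{thm}\label{thm: sharp}
Let $\calA$ and $\LL$ be as in Theorem \ref{thm: main}. If two lines of $\calA$ form a sharp pair, then $h_1(M(\calA),\LL)\leq1$.
\end{thm}

The algebra is prepared in \S\ref{sec: cocycles} and the topology in \S\ref{sec: meridians}. Theorem \ref{thm: main} is proved in \S\ref{sec: proof}, and Theorem \ref{thm: sharp} in \S\ref{sec: sharp}. Throughout, the hypotheses of Theorem \ref{thm: main} are in force and $M=M(\calA)$.

\section{Preparation on cocycles}\label{sec: cocycles}

Let $G=\pi_1(M)$, and let $\chi\colon G\to\KK^\times$ be the monodromy of the dual local system $\LL^\vee$. It takes the value $m(l)^{-1}\neq1$ on every meridian of $l$. A \textbf{cocycle} is a map $f\colon G\to\KK$ such that
\[
f(gh)=f(g)+\chi(g)f(h)\qquad(g,h\in G).
\]
The zeros of a cocycle form a subgroup of $G$.

The dual space of $H_1(M,\LL)$ is $H^1(M,\LL^\vee)=H^1(G,\KK_\chi)$, the space of cocycles modulo the multiples of $\chi-1$. Let $t\in G$ be a meridian of $l_0$, to be specified in \S\ref{subsec: generators}. Since $\chi(t)\neq1$, each class contains exactly one cocycle vanishing at $t$. Hence
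\begin{equation}\label{eq: V}
h_1(M,\LL)=\dim V,\qquad\text{where } V=\{\text{cocycles } f \text{ with } f(t)=0\}.
\end{equation}

The next lemma is the only computation that we need.

\begin{lem}\label{lem: cocycle}
Let $g_1,\dots,g_k\in G$ satisfy $\chi(g_i)\neq1$, and suppose that $c=g_1\cdots g_k$ commutes with each $g_i$. If a cocycle $f$ vanishes on some but not all of the $g_i$, then $\chi(c)=1$, and $f(g_i)\neq0$ for at least two indices $i$. In particular, $k\geq3$.
\end{lem}

\begin{proof}
Expanding $f(cg_i)=f(g_ic)$ gives
\[
(\chi(c)-1)f(g_i)=(\chi(g_i)-1)f(c).
\]
An index with $f(g_i)=0$ shows that $f(c)=0$. An index with $f(g_i)\neq0$ then shows that $\chi(c)=1$. Finally, the sum $\sum_i\chi(g_1\cdots g_{i-1})f(g_i)=f(c)=0$ cannot have exactly one nonzero term.
\end{proof}

\section{Meridians for real line arrangements}\label{sec: meridians}

\subsection{Coordinates and edges}\label{subsec: coordinates}

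Choose real homogeneous coordinates $[x:y:z]$ such that $l_0=\{x=0\}$ and $[0:1:0]$ is not a vertex. Replace $z$ by $z+Nx$ with $N\gg0$, so that $z/x>0$ at every vertex off $l_0$. Now all vertices lie in the chart $z=1$ and satisfy $x\geq0$. In this chart $l_0$ is the $y$-axis, and no other line of $\calA$ is vertical.

\begin{defn}
For $l\in\calA\setminus\{l_0\}$, the vertices cut the real half-line $\{(x,y)\in l\cap\RR^2\mid x\geq0\}$ into segments and one ray. We call these \textbf{edges} and orient them from left to right. The edge starting on $l_0$ is the \textbf{first edge} of $l$.
\end{defn}

Every first edge ends at a vertex, because $\#L_2(\calA)>1$ provides a line of $\calA$ that misses the point $l\cap l_0$.

\subsection{Generators from edges and relations from vertices}\label{subsec: generators}

Since the lines are real, the convex set
\[
B=\{(x,y)\in\CC^2\mid x\in\RR_{>0},\ \operatorname{Im}y>0\}
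\]
lies in $M$. We use it as a base point, so that a loop based anywhere in $B$ defines an element of $G$.

For an edge $e$, take an interior point $(u,v)$ of $e$, and let $g_e\in G$ be the class of a small counterclockwise circle $\{x=u,\ |y-v|=\varepsilon\}$ based at $(u,v+i\varepsilon)$. Sliding the circle along $e$ shows that $g_e$ depends only on $e$. Similarly, let $t\in G$ be the class of a small counterclockwise circle $\{|x|=\delta,\ y=w\}$ based at $(\delta,w)$, where $\operatorname{Im}w>0$. It does not depend on $w$, since the upper half-plane of $l_0$ contains no vertex.

\begin{lem}\label{lem: generators}
The meridians $g_e$ of the first edges generate $G$.
\end{lem}

\begin{proof}
By Zariski's theorem, if a line $L$ meets a plane curve $C$ of degree $d$ in $d$ distinct points, then $\pi_1(L\setminus C)\to\pi_1(\CC\PP^2\setminus C)$ is surjective; see \cite[Chapter 4, \S3]{Dim}. Take $C=\bigcup_{l\in\calA}l$ and $L=\{x=\delta z\}$ with $\delta>0$ small. Then $L\setminus C$ is a copy of $\CC$ with one real puncture on each first edge, and its upper half-plane lies in $B$. The meridians of these edges therefore generate its fundamental group.
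\end{proof}

\begin{defn}
The \textbf{meridians at} a vertex $p\notin l_0$ are the $g_e$ for the edges $e$ ending at $p$. The meridians at a vertex $p\in l_0$ are $t$ and the $g_e$ for the edges $e$ starting at $p$. In both cases there is one for each line through $p$.
\end{defn}

\begin{lem}\label{lem: local}
Let $p$ be a vertex.
\begin{enumerate}
\item The product of the meridians at $p$, in a suitable order, commutes with each of them.
\item If $p\notin l_0$ and $e$ starts at $p$, then $g_e$ lies in the subgroup generated by the meridians at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $p=(a,b)$. For $0<\delta\ll\varepsilon\ll1$, consider the polydisc and the solid torus
\[
U=\{|x-a|\leq\delta,\ |y-b|\leq\varepsilon\},\qquad T=\{|x-a|\leq\delta,\ |y-b|=\varepsilon\}.
\]
Only the lines through $p$ meet $U$, and no line other than $l_0$ meets $T$. The rotations $\rho_\theta(v)=p+\exp(i\theta)(v-p)$ of $\CC^2$ preserve $U\cap M$.

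Put $u=a-\delta$ if $p\notin l_0$, and $u=\delta$ if $p\in l_0$. Let $o=(u,b+i\varepsilon)\in B$. The slice $D=U\cap M\cap\{x=u\}$ is a disc with real punctures whose open upper half lies in $B$. So $\pi_1(D,o)$ is generated by loops representing the meridians $g_e$ at $p$, and the boundary circle $\partial D$ is their product in a suitable order.

(1) The orbit $\theta\mapsto\rho_\theta(o)$ commutes with every loop $\gamma$ in $U\cap M$ based at $o$, because $(\theta,s)\mapsto\rho_\theta(\gamma(s))$ is a map from a torus. In particular it commutes with the meridians at $p$. This orbit is the diagonal of the torus $\partial T\subset M$, so it is homotopic to the product of the circle $\{|x-a|=\delta,\ y=b+i\varepsilon\}$ and $\partial D$. The first factor represents $t$ if $p\in l_0$, and bounds a disc in $T\subset M$ otherwise. Thus the orbit represents the product of the meridians at $p$.

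(2) Represent $g_e$ by a loop $\gamma$ in $U\cap M\cap\{x=a+\delta\}$ based at $o'=(a+\delta,b+i\varepsilon)$. The rotations $\rho_\theta$, $0\leq\theta\leq\pi$, deform $\gamma$ into a loop in $D$. The path traced by $o'$ is homotopic in $T\subset M$, with fixed ends, to the segment $[o',o]\subset B$ followed by half of $\partial D$. Hence $g_e$ lies in the image of $\pi_1(D,o)$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

Given $f\in V$, call an edge $e$ \textbf{active} if $f(g_e)\neq0$. Active edges obey three rules.

\begin{lem}\label{lem: rules}
Let $f\in V$ and let $p$ be a vertex.
\begin{enumerate}
\item If an active edge ends at $p$, then at least two active edges end at $p$.
\item If an active edge starts at $p\notin l_0$, then an active edge ends at $p$.
\item If an active edge starts at $p\in l_0$, then $p\in R_0$, and at least two active edges start at $p$.
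\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem: local}(1), we may apply Lemma \ref{lem: cocycle} to the meridians at $p$, with $k=\mult(p)$ and $\chi(c)=\prod_{l\ni p}m(l)^{-1}$. This gives (3), since $f(t)=0$. It also gives (1), unless all the edges ending at $p$ are active, in which case (1) is clear. Rule (2) follows from Lemma \ref{lem: local}(2), because the zeros of $f$ form a subgroup.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For $p\in R_0$, let $e(p)$ be the edge of largest slope starting at $p$. Let $R_0'$ be $R_0$ with its highest point removed, or the empty set if $R_0=\emptyset$. Then $\#R_0'=\max(0,\#R_0-1)$. By \eqref{eq: V}, it is enough to show that the linear map
\[
V\longrightarrow\KK^{R_0'},\qquad f\longmapsto\bigl(f(g_{e(p)})\bigr)_{p\in R_0'}
\]
is injective.

Let $0\neq f\in V$. By Lemma \ref{lem: generators} some first edge is active, and it ends at a vertex. Among the vertices at which an active edge ends, choose $q$ with the smallest $x$-coordinate. By rule (1), two distinct active edges $e,e'$ end at $q$. By rule (2) and the choice of $q$, both start on $l_0$. By rule (3), their starting points $p,p'$ lie in $R_0$. These points are distinct, so we may assume that $p$ is below $p'$. Then $p\in R_0'$.

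\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.9]
\draw (0,-0.5)--(0,3.1) node[above]{$l_0$};
\draw[very thick] (0,0)--node[below]{$e$}(4.5,1.3);
\draw[very thick] (0,2.4)--node[above,pos=0.75]{$e'$}(4.5,1.3);
\draw[dashed] (0,0)--(2.4,2.9);
\fill (0,0) circle(2pt) node[left]{$p$};
\fill (0,2.4) circle(2pt) node[left]{$p'$};
\fill (4.5,1.3) circle(2pt) node[right]{$q$};
\end{tikzpicture}
\caption{A line through $p$ of larger slope than $e$ must cross $e'$}
\label{fig: triangle}
\end{figure}

A line of $\calA\setminus\{l_0\}$ through $p$ with larger slope than $e$ would pass below $p'$ and above $q$, as in Figure \ref{fig: triangle}. It would create a vertex in the interior of the edge $e'$, which is impossible. Hence $e=e(p)$, and $f(g_{e(p)})\neq0$.
\end{proof}

\section{The case of a sharp pair}\label{sec: sharp}

Let $(l_0,l_0')$ be a sharp pair. Choose real coordinates in which $l_0=\{x=0\}$, $l_0'=\{y=0\}$, and the region $\{xy>0\}$ contains no vertex. Add a large multiple of $y$ to $z$, so that $z/y>0$ at every vertex of $l_0\setminus l_0'$. Then $[0:1:0]$ is not a vertex, and we continue as in \S\ref{subsec: coordinates}.

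Each line of $\calA$ that misses the origin now meets both positive half-axes. Since the open first quadrant contains no vertex, the segment between these two points is its first edge, and two such edges cannot cross. We can therefore number them $e_1,\dots,e_n$ so that $e_i$ runs from $(0,u_i)$ to $(v_i,0)$, where
\[
0<u_1\leq\dots\leq u_n,\qquad 0<v_1\leq\dots\leq v_n.
\]

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Suppose that $\dim V\geq2$. Then there is a nonzero $f\in V$ for which the first edge of $l_0'$ is not active. In \S\ref{sec: proof} we found two active first edges with different starting points, so some $e_j$ is active. Take $j$ minimal. By rule (3), a second active edge starts at $(0,u_j)$. Hence $j<n$ and $u_{j+1}=u_j$.

The edges ending at a vertex $(v,0)$ with $v>0$ are one edge of $l_0'$ and the $e_i$ with $v_i=v$. By rule (2) and induction from left to right, no edge of $l_0'$ between the origin and $(v_j,0)$ is active. Rule (1) at $(v_j,0)$ now gives $v_{j+1}=v_j$. Thus $e_{j+1}=e_j$, a contradiction.
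\end{proof}

\end{document}
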